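\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\nn}{\mathbf n}
\newcommand{\pp}{\mathbf p}
\newcommand{\xx}{\mathbf x}
\newcommand{\DD}{\mathcal D}
\renewcommand{\epsilon}{\varepsilon}

\title[Integrals over almost every submanifold]{Power savings for integrals of eigenfunctions over almost every submanifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $e_j$ be an orthonormal basis of Laplace eigenfunctions, with frequencies $\lambda_j$, on an arbitrary closed Riemannian manifold of dimension $n$. If $d\mu$ is a smooth, compactly supported measure on a $d$-dimensional submanifold $\Sigma$, a theorem of Zelditch gives
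\[
	\int_\Sigma e_j\,d\mu=O\big(\lambda_j^{\frac{n-d-1}{2}}\big).
\]
We prove that for $1\le d<n$ this improves by a fixed power of $\lambda_j$ for almost every smooth $\Sigma$. For hypersurfaces the bound becomes $O(\lambda_j^{-\gamma+\epsilon})$, where
\[
	\gamma=\tfrac1{10}\quad(n=2),\qquad \gamma=\tfrac3{10}\quad(n=3),\qquad \gamma=\tfrac{n-2}4\quad(n\ge4),
\]
and these exponents are sharp. Unless the eigenvalue multiplicities are nearly maximal, some power is saved for all eigenfunctions at once. For almost every $C^1$ hypersurface we obtain $O(\lambda_j^{-(n-1)/2+\epsilon})$, which is optimal on every manifold.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(M,g)$ is a smooth, closed, connected Riemannian manifold of dimension $n\ge2$. We write $e_\lambda$ for any complex-valued solution of
\[
	-\Delta_ge_\lambda=\lambda^2e_\lambda,\qquad \|e_\lambda\|_{L^2(M)}=1,\qquad \lambda>0.
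\]
We also fix an orthonormal basis $e_0,e_1,\dots$ of eigenfunctions, with frequencies $0=\lambda_0<\lambda_1\le\cdots$. By Weyl's law,
\begin{equation}\label{weyl}
	\sum_{j\ge1}\lambda_j^{-n-\epsilon}<\infty\qquad\text{for all }\epsilon>0.
\end{equation}

Let $\Sigma$ be a submanifold of dimension $d$, where $1\le d<n$. Let $d\mu=h\,d\sigma$, with $d\sigma$ the induced measure and $h\in C_0^\infty(\Sigma)$. Zelditch's Kuznecov formula \cite{Z} implies
\begin{equation}\label{standard}
	\int_\Sigma e_\lambda\,d\mu=O\big(\lambda^{\frac{n-d-1}2}\big).
\end{equation}
It also shows that the root mean square of these integrals over $\lambda_j\le\lambda$ is only of order $\lambda^{-d/2}$. The problem is to close this gap for the whole sequence of eigenfunctions. For instance, Reznikov \cite{Rez} conjectured the bound $O(\lambda^{-1/2+\epsilon})$ for closed geodesics and circles on compact hyperbolic surfaces.

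Extending the work of Sogge and Zelditch \cite{SZ} on sup norms, Wyman \cite{W1} replaced $O$ by $o$ in \eqref{standard} when the looping conormal directions of $\Sigma$ have measure zero. Canzani and Galkowski \cite{CG1} weakened looping to recurrent; see also \cite{CGT}. Kaloshin, Wyman and Xi \cite{KWX} showed that Wyman's hypothesis holds for a residual set of metrics. Under curvature or quantitative dynamical assumptions, the gain can be as large as $(\log\lambda)^{-1/2}$ \cite{SXZ,W2,CG2}. These arguments follow waves along the geodesic flow, which in general can be done only for logarithmic times. The published power savings in \eqref{standard} that we know of use special structure, as on flat tori or arithmetic manifolds \cite{Hou}. For sup norms in negative curvature, Ingremeau and Vogel \cite{IV} save a power after randomly perturbing the operator.

We will show that a power is saved on \emph{every} $(M,g)$ for almost every $\Sigma$, and for hypersurfaces we find the best power that holds in this generality. A \emph{family} of submanifolds is a smooth map $X:\Omega\times S\to M$, where $\Omega\subset\R^D$ is open, $S$ is a $d$-manifold, and each $X(\omega,\cdot)$ is an embedding. Denote its image by $\Sigma_\omega$. For $v\in\R^D$, let $\partial_v$ be the derivative in $\omega$ in the direction $v$, and let $V_{\omega,v}$ be the component of $\partial_vX(\omega,\cdot)$ normal to $\Sigma_\omega$. We call the family \emph{ample of order $L$} if, for every $(\omega,s)$, every $L$-jet at $s$ of a normal field along $\Sigma_\omega$ is the jet of some $V_{\omega,v}$.

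The basic example, in a chart, consists of the graphs of $F+P$, where $F:\R^d\to\R^{n-d}$ is any smooth map and $P$ ranges over the polynomial maps of degree at most $L$. Every compact submanifold belongs to ample families of all orders (see Section \ref{sec main}).

\begin{thm}\label{main}
Let $\gamma=3/10$ if $(n,d)=(3,2)$, and otherwise let
\[
	\gamma=\max\Big\{\frac1{4n+2},\ \frac{d^2+3d-2n}{4d+8}\Big\}.
\]
Let $\Sigma_\omega$ be a family which is ample of order $5n^2$. Then for Lebesgue almost every $\omega$,
\begin{equation}\label{saving}
	\int_{\Sigma_\omega}e_j\,h\,d\sigma=O\big(\lambda_j^{\frac{n-d-1}2-\gamma+\epsilon}\big)
\end{equation}
for all $h\in C_0^\infty(\Sigma_\omega)$ and all $\epsilon>0$.
\end{thm}

For hypersurfaces, \eqref{saving} reads $O(\lambda_j^{-\gamma+\epsilon})$ with
\begin{equation}\label{gamma}
	\gamma=\tfrac1{10}\quad(n=2),\qquad \gamma=\tfrac3{10}\quad(n=3),\qquad \gamma=\tfrac{n-2}4\quad(n\ge4).
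\end{equation}
These numbers cannot be increased, whatever meaning is given to ``almost every.''

\begin{thm}\label{sharp}
Let $\gamma$ be as in \eqref{gamma}. The round sphere $S^n$ has an orthonormal basis of eigenfunctions such that every smooth hypersurface $\Sigma\subset S^n$ carries a nonnegative $h\in C_0^\infty(\Sigma)$ with
\[
	\limsup_{j\to\infty}\ \lambda_j^{\gamma+\epsilon}\Big|\int_\Sigma e_j\,h\,d\sigma\Big|=\infty\qquad\text{for all }\epsilon>0.
\]
\end{thm}

The null set in Theorem \ref{main} depends on the basis. It must, since on the sphere \eqref{standard} is saturated by eigenfunctions chosen to suit $\Sigma$ \cite{W1}. If the spectrum is simple, as it is for generic $g$ \cite{U}, then \eqref{saving} covers all eigenfunctions. In fact, only nearly maximal multiplicities can prevent a power saving for all eigenfunctions.

\begin{thm}\label{mult}
Suppose that the eigenspace of frequency $\lambda$ has dimension $O(\lambda^{n-1-\beta})$ for some $\beta>0$. There are $L$ and $\gamma'>0$, depending only on $n$ and $\beta$, such that almost every member of any family ample of order $L$ satisfies
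\[
	\int_{\Sigma_\omega}e_\lambda\,h\,d\sigma=O\big(\lambda^{\frac{n-d-1}2-\gamma'}\big)
\]
for each $h\in C_0^\infty(\Sigma_\omega)$, uniformly over all eigenfunctions $e_\lambda$.
\end{thm}

One can also keep $\Sigma$ fixed and move the metric.

\begin{cor}\label{dense}
Let $\Sigma\subset M$ be a closed submanifold of dimension $d$, and let $\gamma$ be as in Theorem \ref{main}. The metrics for which all eigenfunctions satisfy $\int_\Sigma e_\lambda h\,d\sigma=O(\lambda^{\frac{n-d-1}2-\gamma+\epsilon})$, for all smooth $h$ and all $\epsilon>0$, are dense in the $C^\infty$ topology.
\end{cor}

The obstruction behind Theorem \ref{sharp} is that a small piece of a smooth submanifold has few possible shapes. It disappears in the class $C^1$. Identify a coordinate patch of $M$ with $\R^n$, and regard $X\in C^1([0,1]^d,\R^n)$ as a parametrized piece $\Sigma_X$ of submanifold. Recall from \cite{HSY} that a subset of a Banach space is \emph{prevalent} if it contains a Borel set all of whose translates have full measure for some compactly supported probability measure.

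\begin{thm}\label{rough}
For a prevalent set of $X\in C^1([0,1]^d,\R^n)$,
\[
	\int_{\Sigma_X}e_j\,h\,d\sigma=O\big(\lambda_j^{\frac{n-1}2-d+\epsilon}\big)\qquad\text{for all }h\in C^\infty(M)\text{ and }\epsilon>0.
\]
If $d=n-1$, there is no embedding $X$ for which this holds with some $\epsilon<0$.
\end{thm}

Thus Reznikov's exponent is the correct one for almost every $C^1$ curve on every closed surface. Our theorems say nothing about a prescribed submanifold in a prescribed metric, such as a closed geodesic. We also do not claim that $\gamma$ is sharp in codimension two or more.

We never propagate waves for long times. We estimate moments in $\omega$ of the integral of one eigenfunction, and then sum over $j$. Second moments over finite-dimensional deformations of an eigenfunction were studied by Eswarathasan and Toth \cite{ET}. Second moments are too weak to survive the sum over $j$, so we need sharp high moments. We reduce these to $L^2$ Fourier restriction estimates for power sums. The one-variable estimate is due to Drury \cite{Dr}, with a variable coefficient version by Bak and Lee \cite{BL}, and restriction to the quadratic surface that we use was studied by Oberlin \cite{Ob}. The appendix proves what we need in several variables. Other borrowed ideas are credited where they occur.

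We write $m=n-d-1$. The notation $A\lesssim B$ means $A\le CB$, with $C$ independent of the frequency and of the eigenfunction.

\section{Oscillatory integral tools}

Fix a family $X$ and a point $(\omega_0,s_0)$, and use local coordinates $s$ near $s_0$. For $a$ supported near $s_0$, set
\[
	I(e_\lambda,a,\omega)=\int e_\lambda(X(\omega,s))\,a(s)\,ds.
\]
We first rewrite this as an oscillatory integral over $M$.

By the tubular neighborhood theorem, there are a small ball $U$ about $x_0=X(\omega_0,s_0)$ and neighborhoods $S_1\ni s_0$, $W_1\ni\omega_0$ with the following property. For $(y,\omega)\in U\times W_1$, the function $s\mapsto d_g(X(\omega,s),y)^2$ has exactly one critical point in $S_1$, and it is a nondegenerate minimum. We call it the \emph{foot point} $s(y,\omega)$. Write
\[
	y=\exp_{X(\omega,s(y,\omega))}(\varphi\,\nn),
\]
where $\varphi=\varphi(y,\omega)\ge0$ is the minimal distance and $\nn=\nn(y,\omega)$ is a unit normal to $\Sigma_\omega$. Where $\varphi>0$, the functions $(s,\nn,\varphi)$ are smooth and form polar coordinates about $\Sigma_\omega$. The first variation formula gives
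\begin{equation}\label{variation}
	\partial_v\varphi(y,\omega)=-\big\langle\nn(y,\omega),V_{\omega,v}(s(y,\omega))\big\rangle.
\end{equation}

\begin{lem}\label{reduction}
There are neighborhoods $S_0\ni s_0$ and $W\ni\omega_0$, and a compact set $\mathcal C\subset\{\varphi>0\}$, such that the following holds. For every $A$ there is $R$ such that, for $a\in C_0^\infty(S_0)$ and $\omega\in W$,
\[
	I(e_\lambda,a,\omega)=\lambda^{m/2}\int e^{i\lambda\varphi(y,\omega)}b(y,\omega)e_\lambda(y)\,dy+O\big(\lambda^{-A}\|a\|_{C^R}\big).
\]
The amplitude $b$ depends only on $\lambda$ and $a$, is supported in $\mathcal C$, and satisfies $\|b\|_{C^A}\lesssim\|a\|_{C^R}$.
\end{lem}

\begin{proof}
Let $3r_0$ be smaller than the radius of $U$. By \cite[Lemma 5.1.3]{So1}, there are $r_1\in(0,r_0)$ and amplitudes $c_\lambda(x,y)$, bounded in $C^\infty$ and supported where $r_1\le d_g(x,y)\le r_0$, such that
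\[
	e_\lambda(x)=\lambda^{\frac{n-1}2}\int_Me^{i\lambda d_g(x,y)}c_\lambda(x,y)e_\lambda(y)\,dy+O(\lambda^{-\infty})
\]
uniformly. Choose $S_0\Subset S'\Subset S_1$ and $W\Subset W'\Subset W_1$ so that $X(W'\times S')$ lies within $r_1/4$ of $x_0$. Take $\theta\in C_0^\infty(S')$ equal to $1$ near $\overline{S_0}$.

Insert the formula for $e_\lambda$ into $I$ and integrate in $s$ first. Only those $y$ with $3r_1/4\le d_g(y,x_0)\le2r_0$ contribute. On the support of $1-\theta(s(y,\omega))$, the phase has no critical point near $\overline{S_0}$, so this part is negligible. On the support of $\theta(s(y,\omega))$, we have $\varphi\ge r_1/2$ and a single nondegenerate critical point. Stationary phase with parameters then produces $\lambda^{-d/2}e^{i\lambda\varphi}$ times an amplitude with the stated bounds. Finally, multiply by a function in $C_0^\infty(W')$ equal to $1$ on $W$.
\end{proof}

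When we expand a high moment of this integral, many points appear, and they may collide. We handle collisions by Kergin interpolation \cite{Ke,Mi}, which serves a similar purpose in \cite{AL,GS}. Let $x_0,\dots,x_L$ be points, not necessarily distinct, in a ball $B$. For $\psi\in C^L(B)$ set
\begin{equation}\label{kergin}
	\mathcal K\psi(x)=\sum_{j=0}^L\int_{\Delta_j}D^j\psi(t_0x_0+\dots+t_jx_j)[x-x_0,\dots,x-x_{j-1}]\,dt,
\end{equation}
where $\Delta_j$ is the standard simplex, of volume $1/j!$. The cited theorem says that the polynomial $\mathcal K\psi$ agrees with $\psi$ at each $x_i$, and that their gradients also agree at each repeated point. By \eqref{kergin}, $\mathcal K\psi$ has degree at most $L$, depends continuously on the points, and is the Taylor polynomial when they all coincide. If $B$ lies in the unit ball, its coefficients are at most $C\|\psi\|_{C^L(B)}$, with $C$ independent of $B$ and of the points.

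For $q\ge1$ and $k\ge2$, let $N$ be the number of multiindices $\nu\in\mathbb N^q$ with $1\le|\nu|\le k$, and define $K$ by $qK=\sum_{1\le|\nu|\le k}|\nu|$. We call $(q,k)$ \emph{admissible} if it appears in this table.
\[
\begin{array}{c|ccc}
	(q,k)&(1,k)&(q,2)&(2,3)\\ \hline
	N&k&q(q+3)/2&9\\
	K&k(k+1)/2&q+2&10
\end{array}
\]
For $\xx=(x_1,\dots,x_K)\in(\R^q)^K$, define the vector of power sums
\[
	\pp(\xx)=\big(x_1^\nu+\dots+x_K^\nu\big)_{1\le|\nu|\le k}\in\R^N.
\]

\begin{prop}\label{oscillatory}
Let $(q,k)$ be admissible and $L=2K-1$. Let $\varphi(x,z,\omega)$ be real and smooth near the origin of $\R^q\times\R^{n-q}\times\R^D$. Suppose that every $L$-jet at $x=0$ is the jet of $\partial_v\varphi(x,0,0)$ for some $v\in\R^D$. If $b$ is supported in a small enough neighborhood of the origin, then for $\lambda\gtrsim1$,
\[
	\int\Big|\iint e^{i\lambda\varphi}\,b\,f(x,z)\,dx\,dz\Big|^{2K}d\omega\le C_\epsilon\,\lambda^{-N+\epsilon}\,\|b\|_{C^{N+1}}^{2K}\|f\|_{L^2}^{2K}.
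\]
\end{prop}

\begin{proof}
Assume $\|b\|_{C^{N+1}}=1$. By Minkowski's inequality, it suffices to prove the bound for the $x$-integral alone, uniformly in small $z$. We drop $z$ from the notation. Let $F(\xx)=\prod_i|f(x_i)|$. After expanding the power, the integral is at most
\begin{equation}\label{expanded}
	\iint F(\xx)F(\xx')\,\Big|\int e^{i\lambda\DD(\varphi(\cdot,\omega))}\prod_{i=1}^Kb(x_i,\omega)\overline{b(x_i',\omega)}\,d\omega\Big|\,d\xx\,d\xx',
\end{equation}
where $\DD(\psi)=\sum_i(\psi(x_i)-\psi(x_i'))$. Put $|\DD|=\max_{|\nu|\le L}|\DD(x^\nu)|$. The $2K=L+1$ points lie in a small ball $B$ about $0$. Interpolating at them gives
\begin{equation}\label{D bound}
	|\DD(\psi)|=|\DD(\mathcal K\psi)|\le C_0|\DD|\,\|\psi\|_{C^L(B)},
\end{equation}
with $C_0$ independent of $B$. Hence every $\omega$-derivative of the phase $\DD(\varphi)$ is $O(|\DD|)$.

Next we bound the gradient of the phase from below. For $|\nu|\le L$, choose $v_\nu$ so that $\partial_{v_\nu}\varphi-x^\nu$ has zero $L$-jet in $x$ at the origin. If the neighborhood is small enough, then
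\[
	\|\partial_{v_\nu}\varphi-x^\nu\|_{C^L(B)}\le1/(2C_0)
\]
for all $\nu$ and all relevant $z$ and $\omega$. Take the $\nu$ which attains the maximum defining $|\DD|$. Then \eqref{D bound} gives $|\partial_{v_\nu}\DD(\varphi)|\ge|\DD|/2$ for all such $\omega$.

Integration by parts now bounds the inner integral in \eqref{expanded} by
\[
	C(1+\lambda|\DD|)^{-N-1}\lesssim\big(1+\lambda|\pp(\xx)-\pp(\xx')|\big)^{-N-1}.
\]
By Proposition \ref{tool} in the appendix, \eqref{expanded} is therefore at most a constant times
\[
	\sum_{l\ge0}2^{-l(N+1)}(2^l/\lambda)^{N-\epsilon}\|f\|_{L^2}^{2K}\lesssim\lambda^{-N+\epsilon}\|f\|_{L^2}^{2K}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec main}

We deduce the theorem from a moment bound for a single eigenfunction.

\begin{prop}\label{moment}
Let $(q,k)$ be admissible with $q\le d$, and let the family be ample of order $2K-1$. With $S_0$ and $W$ as in Lemma \ref{reduction}, there is $R$ such that
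\[
	\int_W|I(e_\lambda,a,\omega)|^{2K}\,d\omega\le C_\epsilon\,\lambda^{Km-N+\epsilon}\|a\|_{C^R}^{2K}\qquad\text{for all }a\in C_0^\infty(S_0).
\]
\end{prop}

\begin{proof}
By Lemma \ref{reduction} and a partition of unity on $\mathcal C$, it is enough to check the hypothesis of Proposition \ref{oscillatory} at each $(y_*,\omega_*)\in\mathcal C$. The map $s(\cdot,\omega_*)$ is a submersion. So there are coordinates centered at $y_*$ whose first $d$ entries are $s(y,\omega_*)-s(y_*,\omega_*)$. Call the first $q$ coordinates $x$ and the rest $z$.

On the slice where the last $n-d$ coordinates vanish, $\nn$ is a function of $s$, and so it is a unit normal field along $\Sigma_{\omega_*}$. Given a polynomial $Q(x)$, ampleness provides $v$ such that $V_{\omega_*,v}$ agrees with $-Q\nn$ to order $2K-1$. By \eqref{variation}, $\partial_v\varphi(x,0,\omega_*)$ agrees with $Q$ to the same order.
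\end{proof}

For the admissible pairs $(1,2n)$, $(d,2)$ and $(2,3)$, the number $(N-n)/(2K)$ equals
\[
	\frac1{4n+2},\qquad\frac{d^2+3d-2n}{4d+8},\qquad\frac{9-n}{20},
\]
respectively. In each case $2K-1\le5n^2$. We may thus choose a pair with $q\le d$ and $\gamma=(N-n)/(2K)$.

Assume $S_0\subset(-\pi,\pi)^d$. Take $\chi\in C_0^\infty(S_0)$ equal to $1$ on a neighborhood $S_2$ of $s_0$, and put $a_\kappa(s)=\chi(s)e^{i\kappa\cdot s}$ for $\kappa\in\Z^d$. By Proposition \ref{moment} and \eqref{weyl},
\[
	\int_W\sum_{j\ge1}\sum_\kappa\frac{|I(e_j,a_\kappa,\omega)|^{2K}}{(1+|\kappa|)^{2KR+d+1}\,\lambda_j^{2K(m/2-\gamma+\epsilon)}}\,d\omega\lesssim\sum_{j\ge1}\lambda_j^{-n-(2K-1)\epsilon}<\infty.
\]
So for almost every $\omega\in W$,
\[
	|I(e_j,a_\kappa,\omega)|\le C_{\omega,\epsilon}(1+|\kappa|)^{R+d+1}\lambda_j^{m/2-\gamma+\epsilon}\qquad\text{for all }j\ge1\text{ and all }\kappa.
\]
Every $a\in C_0^\infty(S_2)$ is a sum $\sum c_\kappa a_\kappa$ with rapidly decreasing coefficients. Hence $I(e_j,a,\omega)=O(\lambda_j^{m/2-\gamma+\epsilon})$ for these $\omega$.

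Cover $\Omega\times S$ by countably many sets $W\times S_2$, and discard the corresponding null sets for all rational $\epsilon>0$. For any remaining $\omega$ and any $h$, a partition of unity writes the integral in \eqref{saving} as a finite sum of integrals $I(e_j,a,\omega)$ of this kind. This proves Theorem \ref{main}.

\begin{proof}[Proof of Corollary \ref{dense}]
By Uhlenbeck's theorem \cite{U}, it suffices to approximate a metric $g$ with simple spectrum. Let $L=5n^2$. Since $\Sigma$ is compact, there are vector fields $V_1,\dots,V_D$ on $M$ whose normal components span the $L$-jets of normal fields at every point of $\Sigma$. Let $\Psi_\omega$ be the time-one flow of $\sum\omega_iV_i$. Surjectivity is an open condition, so the family $\Psi_\omega(\Sigma)$ is ample of order $L$ for small $\omega$.

The map $\Psi_\omega$ is an isometry from $(M,\Psi_\omega^*g)$ to $(M,g)$ which carries $\Sigma$ to $\Psi_\omega(\Sigma)$, a device also used in \cite{KWX}. By Theorem \ref{main}, $\Psi_\omega^*g$ has the required property for almost every small $\omega$. It tends to $g$ as $\omega\to0$.
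\end{proof}

\section{Proof of Theorem \ref{sharp}}

We fill the eigenspaces with wave packets whose wavefronts are so varied that every hypersurface fits one of them. Han \cite{Han} also orthogonalizes concentrated spherical harmonics, in his case Gaussian beams.

Here $d=n-1$. Take $q=d$, and $k=4$, $3$ or $2$ according as $n=2$, $n=3$ or $n\ge4$. Then $\gamma=(N-n)/(2K)$, and
\[
	\alpha_0:=\frac{2\gamma}d=\frac{N-n}{dK}\qquad\text{satisfies}\qquad\frac1{k+1}\le\alpha_0<\frac1k.
\]
Let $\Pi_l$ be the projection onto the space $\mathcal H_l$ of spherical harmonics of degree $l$, and let $Z_l(d_g(x,y))$ be its kernel. Since $Z_l$ is a trigonometric polynomial of degree $l$ and of size $O(l^d)$,
\begin{equation}\label{Z1}
	|\partial_t^jZ_l(t)|\le C_jl^{d+j}.
\end{equation}
We also use the classical asymptotics (see \cite[Chapter 8]{Sz} and \cite{HS})
\begin{equation}\label{Z2}
	Z_l(t)=l^{d/2}\sum_\pm e^{\pm ilt}a_l^\pm(t),\qquad|\partial_t^ja_l^\pm(t)|\le C_jt^{-d/2-j},\qquad l^{-1}\le t\le1.
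\end{equation}
By Darboux's formula, $|a_l^\pm|$ is bounded below on compact subsets of $(0,1]$ for large $l$.

By a \emph{disc} we mean a totally geodesic $d$-dimensional disc $Y\subset S^n$ of radius $2r\le1/50$, together with normal coordinates $x\in B(0,2r)$. Fix a disc, a number $R$, and $\alpha\in(\alpha_0,1/k)$. Put $\eta=\alpha-\alpha_0$, and let $J$ be the least integer with $J\ge k+d/\eta$. Let $\mathcal F$ be the set of smooth real functions on $Y$ with
\[
	\|\varphi\|_{C^J}\le R,\qquad\tfrac18\le|\nabla\varphi|\le\tfrac14.
\]
The theorem will follow from this statement.

\begin{prop}\label{block}
There are orthonormal bases of the spaces $\mathcal H_l$, depending only on $(Y,R,\alpha)$, with the following property. Let $\mu$ be a finite positive measure. Suppose that on $Y$, for large $l$,
\begin{equation}\label{WKB}
	\Pi_l\mu=e^{il\varphi}b_l^++e^{-il\varphi}b_l^-+O(l^{-\infty}),
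\end{equation}
where $\varphi\in\mathcal F$, the $b_l^\pm$ are bounded in $C^\infty$, and $|b_l^+|\gtrsim1$. Then for every large power $\Lambda$ of two, some basis element $e$ of degree $l\in[\Lambda,2\Lambda)$ satisfies $|\int e\,d\mu|\gtrsim\Lambda^{-\gamma-d\eta}$.
\end{prop}

\begin{proof}
Let $\Lambda$ be large, and set $\delta=\Lambda^{-\alpha}$ and $\tau=\Lambda^{\eta-1}\delta^{-1}$. Note that $\eta<\alpha<1/2$.

\emph{Choice of phases.} For each $l\in[\Lambda,2\Lambda)$ and each center $c\in4\delta\Z^d\cap B(0,r)$, choose a polynomial $P_{l,c}$ of degree at most $k$ vanishing at $c$. To the pair $(l,c)$ we attach the phases
\[
	\psi(x)=P_{l,c}(x)+\xi\cdot(x-c),\qquad\xi\in\tau\Z^d,\quad|\xi|\le1/3.
\]
Let $\theta>0$ be a small constant depending only on $n$. We say that $\psi$ \emph{matches} $\varphi$ if
\begin{equation}\label{match}
	|\partial^\nu(\psi-\varphi)(c)|\le\theta\Lambda^{-1}\delta^{-|\nu|}\qquad\text{for }1\le|\nu|\le k.
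\end{equation}
We claim that the polynomials can be chosen so that every $\varphi\in\mathcal F$ is matched by some phase.

Choose all the derivatives $\partial^\nu P_{l,c}(c)$ independently and uniformly, in $[0,\tau]$ if $|\nu|=1$ and in $[-R-1,R+1]$ if $2\le|\nu|\le k$. Fix $\varphi\in\mathcal F$. The tolerances in \eqref{match} are less than $1$, because $k\alpha<1$. So a given pair $(l,c)$ has a phase satisfying \eqref{match}, with $\theta/2$ in place of $\theta$, with probability
\[
	\gtrsim\Lambda^{-d\eta}\prod_{2\le|\nu|\le k}\Lambda^{-1}\delta^{-|\nu|}=\Lambda^{-d\eta-N+d}\,\delta^{-dK+d}.
\]
There are $\gtrsim\Lambda\delta^{-d}$ pairs. The product of these two quantities is
\[
	\Lambda^{n-N+dK\alpha-d\eta}=\Lambda^{d(K-1)\eta}\ge\Lambda^{2\eta}.
\]
Hence all pairs fail with probability at most $\exp(-c_1\Lambda^{2\eta})$, where $c_1>0$.

By the Kolmogorov--Tikhomirov entropy bound \cite{KT}, $\mathcal F$ has a subset of cardinality $\exp(O(\Lambda^{d/(J-k)}))\le\exp(O(\Lambda^\eta))$ which is $\Lambda^{-1}$-dense in the $C^k$ norm. A union bound over this subset proves the claim. Fix such a choice of polynomials.

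\emph{Almost orthogonality.} Take a nonzero $\chi\in C_0^\infty(B(0,1))$ with $\chi\ge0$. For $\psi$ attached to $(l,c)$, put
\[
	f_\psi(x)=e^{il\psi(x)}\chi\big((x-c)/\delta\big),\qquad w_\psi=\Pi_l(f_\psi\,dx)\in\mathcal H_l,
\]
where $f_\psi\,dx$ is viewed as a measure on $Y$. For distinct phases $\psi,\psi'$ with the same $l$, we claim that
\begin{equation}\label{gram}
	\|w_\psi\|_{L^2}^2\lesssim\Lambda^{d\eta}\delta^d,\qquad\langle w_\psi,w_{\psi'}\rangle=O(\Lambda^{-\infty}).
\end{equation}
We have $\langle w_\psi,w_{\psi'}\rangle=\int_Yw_\psi\overline{f_{\psi'}}\,dx$ and $w_\psi(x)=\int_YZ_l(d_g(x,y))f_\psi(y)\,dy$. Split the last integral with a smooth cutoff to $|x-y|\lesssim\Lambda^{\eta-1}$.

In the far part we use \eqref{Z2}. Since $Y$ is totally geodesic, $|\nabla_yd_g|\ge0.9$, whereas $|\nabla\psi|\le0.4$ on the support of $f_\psi$. Each integration by parts gains $\Lambda^{-\eta}$, so this part is $O(\Lambda^{-\infty})$.

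In the near part, substitute $y=x+z/l$ with $|z|\lesssim\Lambda^\eta$. All $x$-derivatives of $l\,d_g(x,x+z/l)$ and of $l(\psi(x+z/l)-\psi(x))$ are $O(|z|)$, hence $O(\delta^{-1})$. By \eqref{Z1}, the near part is $e^{il\psi(x)}u(x)$, where $u$ is supported in $B(c,2\delta)$ and $|\partial^\nu u|\lesssim\Lambda^{d\eta}\delta^{-|\nu|}$.

This gives the first bound in \eqref{gram}. It gives the second when the centers differ, since the supports are then disjoint. When the centers agree, $l(\psi-\psi')$ is affine with gradient of length at least $\Lambda\tau=\Lambda^\eta/\delta$, and we integrate by parts.

For each $l$, keep those $w_\psi$ whose norm is at least $\Lambda^{-n}$, and normalize them. There are polynomially many, so their Gram matrix is $G=I+O(\Lambda^{-\infty})$ in operator norm. Applying $G^{-1/2}$ makes them orthonormal and changes each by $O(\Lambda^{-\infty})$. Complete this system to an orthonormal basis of $\mathcal H_l$.

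\emph{The lower bound.} Let $\psi$ match the function $\varphi$ in \eqref{WKB}. We have
\[
	\int\overline{w_\psi}\,d\mu=\int_Y\Pi_l\mu\ \overline{f_\psi}\,dx.
\]
Since $\Lambda\delta^{k+1}\to0$, Taylor's formula and \eqref{match} show that $l(\varphi-\psi)$ varies by at most $1$ on $B(c,\delta)$, if $\theta$ is small. The $b_l^+$ term therefore has modulus $\gtrsim\delta^d$. The $b_l^-$ term is $O(\Lambda^{-\infty})$, because $|\nabla(\varphi+\psi)|\ge1/8$ there. Thus $|\int w_\psi\,d\mu|\gtrsim\delta^d$.

By \eqref{Z1}, $\|\Pi_l\mu\|_{L^2}\lesssim\Lambda^{d/2}$. It follows that $\|w_\psi\|_{L^2}\gtrsim\Lambda^{-d}$, so $w_\psi$ was kept. By \eqref{gram}, the corresponding basis element satisfies
\[
	\Big|\int e\,d\mu\Big|\gtrsim\Lambda^{-d\eta/2}\delta^{d/2}=\Lambda^{-\gamma-d\eta}.\qedhere
\]
\end{proof}

To prove the theorem, consider the triples $(Y,R,\alpha)$ with $Y$ in a countable dense set of discs, $R$ an integer, and $\alpha$ rational. Assign a triple to each dyadic block of degrees so that every triple occurs infinitely often. In each block, use the bases which Proposition \ref{block} gives for its triple. This defines the $e_j$.

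Now let $\Sigma$ be a smooth hypersurface and $p\in\Sigma$. Let $y_0$ lie a short distance from $p$ along a normal geodesic. Take $h\ge0$ with $h(p)>0$ and with very small support, and let $d\mu=h\,d\sigma$. By \eqref{Z2} and stationary phase, \eqref{WKB} holds on a neighborhood of $y_0$ in $S^n$. Here $\varphi$ is the distance to a piece of $\Sigma$ about $p$, and $|b_l^+|\gtrsim1$.

Since $|\nabla\varphi|=1$, a small and suitably tilted disc through $y_0$ has $1/8<|\nabla(\varphi|_Y)|<1/4$ on its closure. This is an open condition, so we may take $Y$ from our countable set. Given $\epsilon$, choose $\alpha$ with $d\eta<\epsilon$, and then choose $R$ so that $\varphi|_Y\in\mathcal F$. Proposition \ref{block} applies in infinitely many blocks, which proves Theorem \ref{sharp}.

\section{Proof of Theorem \ref{mult}}

Let $r$ be the least integer with $r\ge2(n+2)/\beta$, and set
\[
	L=2r-1,\qquad\gamma'=\frac\beta{20n(2r+1)}.
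\]
We prove a bound for the measure of the exceptional parameters at each frequency.

\begin{prop}\label{mult prop}
Assume the hypotheses of Theorem \ref{mult}, and let $S_0$ and $W$ be as in Lemma \ref{reduction}. There are $C$ and $R$ such that, for each $\lambda$ and each $a\in C_0^\infty(S_0)$,
\[
	\sup_{e_\lambda}|I(e_\lambda,a,\omega)|\le C\lambda^{m/2-\gamma'}\|a\|_{C^R}
\]
for all $\omega\in W$ outside a set of measure at most $C\lambda^{-n-2}$.
\end{prop}

To deduce the theorem, apply this to the $O(\lambda)$ functions $a_\kappa$ with $|\kappa|\le\lambda^{1/d}$. By \eqref{weyl} and the Borel--Cantelli lemma, almost every $\omega$ is exceptional for only finitely many $\lambda$. In an expansion $a=\sum c_\kappa a_\kappa$, the larger $\kappa$ contribute $O(\lambda^{-\infty})$, since $\|e_\lambda\|_{L^\infty}\lesssim\lambda^{(n-1)/2}$. We then conclude as in Section \ref{sec main}.

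\begin{proof}[Proof of Proposition \ref{mult prop}]
We use a simple form of the dichotomy of Bourgain and Guth \cite{BG}. By Lemma \ref{reduction}, it suffices to show that $\sup_{e_\lambda}|Te_\lambda(\omega)|\lesssim\lambda^{-\gamma'}$ outside a set of measure $O(\lambda^{-n-2})$, where
\[
	Tf(\omega)=\int e^{i\lambda\varphi(y,\omega)}b(y,\omega)f(y)\,dy.
\]
Here $b$ is supported in a small neighborhood of a point of $\mathcal C$, and $\|b\|_{C^A}\le1$ for a large fixed $A$. Choose coordinates $y=(y',y_n)$ in which the hyperplanes $y_n=\text{const}$ are transverse to the normal geodesics. Let $\lambda$ be large, and put
\[
	\delta=\lambda^{-2\gamma'},\qquad\rho=\delta^{2r+1}=\lambda^{-\beta/(10n)}.
\]

Suppose that $y^1,\dots,y^r$ have $\delta$-separated foot points $s^1,\dots,s^r$ on $\Sigma_\omega$. We claim that
\begin{equation}\label{multi}
	\mathcal A:v\mapsto\big(\nabla_{y'}\partial_v\varphi(y^i,\omega)\big)_{i\le r}\quad\text{has a right inverse of norm }O(\delta^{-2r}).
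\end{equation}
Work in an orthonormal frame of the normal bundle. The map $y'\mapsto(s,\nn)$ is a local diffeomorphism onto the unit normal bundle. At a given point, the differential of $(s,\nn)\mapsto\langle\nn,V(s)\rangle$ can be prescribed by choosing the $1$-jet of $V$. By \eqref{variation}, it is therefore enough to prescribe the $1$-jets of $V_{\omega,v}$ at $s^1,\dots,s^r$ at a cost of $O(\delta^{-2r})$.

Bounded $1$-jets at these points are realized by a polynomial of degree at most $2r-1$ with coefficients $O(\delta^{-2r})$. Indeed, take a sum over $i$ of affine functions times
\[
	\prod_{j\ne i}\Big(\frac{(s-s^j)\cdot(s^i-s^j)}{|s^i-s^j|^2}\Big)^2.
\]
Now consider the map sending $v$ to the Kergin interpolant of $V_{\omega,v}$ at $s^1,s^1,\dots,s^r,s^r$. Our neighborhood is small, so this map is close to the $L$-jet map at the base point, which is onto by ampleness. It therefore has a uniformly bounded right inverse. The interpolant has the same $1$-jets at the $s^i$ as $V_{\omega,v}$, and \eqref{multi} follows.

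Divide both $y$-space and $\omega$-space into cubes of side $\rho$. Fix an $\omega$-cube $Q$ with center $\omega_Q$. Call $y$-cubes $B_1,\dots,B_r$ \emph{separated} if their centers have $\delta$-separated foot points on $\Sigma_{\omega_Q}$. For such cubes,
\begin{equation}\label{multilinear}
	\int_Q\prod_{i=1}^r|T(1_{B_i}f_i)|^2\,d\omega\lesssim|Q|\,(\lambda\rho^2)^{-r(n-1)}\prod_{i=1}^r\|f_i\|_{L^2}^2.
\end{equation}
To see this, freeze the last coordinate in each factor by the Cauchy--Schwarz inequality, majorize $1_Q$ by a smooth bump, and expand the square. The phase is $\sum_i(\varphi(y^i,\omega)-\varphi(\tilde y^i,\omega))$. Let $u\in\R^{r(n-1)}$ collect the differences $y^i-\tilde y^i$. All $\omega$-derivatives of the phase are $O(|u|)$. Its gradient is $\mathcal A^tu+O(\rho|u|)$, with $\mathcal A$ evaluated at the centers, and this has length at least $\rho|u|$ by \eqref{multi}. So the $\omega$-integral is $O(|Q|(1+\lambda\rho^2|u|)^{-A})$, and Schur's test gives \eqref{multilinear}.

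Set
\[
	G_B(\omega)=\sup_{e_\lambda}|T(1_Be_\lambda)(\omega)|=\Big(\sum_{\lambda_j=\lambda}|T(1_Be_j)(\omega)|^2\Big)^{1/2}.
\]
Summing \eqref{multilinear} over a basis of the eigenspace in each factor gives
\[
	\int_Q\prod_{i=1}^rG_{B_i}^2\,d\omega\lesssim|Q|\,\lambda^{-\beta r}\rho^{-2r(n-1)}.
\]
Call $B$ \emph{large} at $\omega$ if $G_B(\omega)\ge\rho^{n+1}$. There are $O(\rho^{-nr})$ tuples of cubes. By Chebyshev's inequality, summed over $Q$, the set of $\omega$ with $r$ separated large cubes has measure
\[
	\lesssim(\lambda^{-\beta}\rho^{-5n})^r=\lambda^{-\beta r/2}\le\lambda^{-n-2}.
\]

For any other $\omega$, the foot points of the large cubes lie in fewer than $r$ balls of radius $2\delta$. The union of these cubes then has measure $O(\delta^d)$. By the Cauchy--Schwarz inequality it contributes $O(\delta^{d/2})$ to $Te_\lambda(\omega)$. The remaining cubes contribute $O(\rho)$ in total. Both bounds are $O(\lambda^{-\gamma'})$.
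\end{proof}

\section{Proof of Theorem \ref{rough}}

Take $\psi\in C_0^\infty((-1,1)^d)$ with $\psi\ge0$ and $\sum_{z\in\Z^d}\psi(\cdot-z)=1$. Let $\xi_{l,z}$ be independent random vectors in $\R^n$ with a common smooth density supported in the unit ball. For $s\in[0,1]^d$ put
\[
	Y_l(s)=l^{-2}2^{-l}\sum_z\psi(2^ls-z)\,\xi_{l,z},\qquad Y=\sum_{l\ge1}Y_l.
\]
Each $Y_l$ lies in a finite-dimensional space and has $C^1$ norm $O(l^{-2})$. So the law of $Y$ has compact support in $C^1$.

Fix any $X_0\in C^1$ and let $X=X_0+Y$. For $\kappa\in\R^n$ set
\[
	P=\int_{[0,1]^d}e_\lambda(X(s))\,e^{i\kappa\cdot X(s)}J(X(s),DX(s))\,ds,\qquad J(x,A)=\sqrt{\det(A^tg(x)A)}.
\]
The factor $J$ is the $g(x)$-length of the wedge product of the columns of $A$. Hence all its $x$-derivatives are bounded on bounded sets. We say an event is \emph{overwhelming} if its probability is $1-O(\lambda^{-\infty})$, uniformly in $e_\lambda$ and $\kappa$. The main step is the following.

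\begin{prop}\label{rough prop}
Let $1/\epsilon\ge3$ be an integer, and let $|\kappa|\le\lambda^\epsilon$. Then the event $|P|\le\lambda^{\frac{n-1}2-d+4n\epsilon}$ is overwhelming.
\end{prop}

\begin{proof}
Define
\[
	w(x,t)=t^{-n}\int_{B(x,t)}|e_\lambda|^2\,dy,\qquad H(t)=\int_{[0,1]^d}w(X(s),t)\,ds.
\]
For $\lambda^{-1}\le t\le1$, the mass of $|e_\lambda|^2$ on a ball of radius $t$ is $O(t)$ \cite[(4.1)]{So2}. Thus $w(x,t)\lesssim t^{1-n}$ for bounded $x$. We first show that, for each $t\in[\lambda^{-1},\lambda^{-\epsilon}]$, the inequality
\begin{equation}\label{recursion}
	H(t)\lesssim(\log\lambda)^{2n}H(\lambda^\epsilon t)+\lambda^{m+(d+1)\epsilon}
\end{equation}
is overwhelming.

Choose $l\ge1$ so that $r=2^{-l}\in[\lambda^\epsilon t/8,\lambda^\epsilon t/4]$, and condition on $X'=X-Y_l$. For each $s$, some $\psi(2^ls-z)$ is at least $2^{-d}$. So $X(s)$ has a conditional density which is $O(l^{2n}r^{-n})$ and is supported in $B(X'(s),r)$. Hence
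\[
	\E[w(X(s),t)\mid X']\lesssim l^{2n}r^{-n}\int_{B(X'(s),r+t)}|e_\lambda|^2\,dy\lesssim(\log\lambda)^{2n}w(X(s),\lambda^\epsilon t),
\]
whatever the value of $Y_l$.

Split $H(t)$ into integrals over the dyadic cubes of side $r$. Each is nonnegative and at most $Cr^dt^{1-n}\le C\lambda^{m+d\epsilon}$. Each depends only on the vectors $\xi_{l,z}$ at the corners of its cube. So these integrals fall into $2^d$ classes of conditionally independent variables. By Chernoff's inequality, a sum of independent variables with values in $[0,B]$ exceeds twice its mean by more than $Bu$ with probability at most $e^{-u}$. Taking $u=\lambda^\epsilon$ proves \eqref{recursion}.

Since $H(1)=O(1)$, fewer than $1/\epsilon$ applications of \eqref{recursion} show that
\begin{equation}\label{H bound}
	H(t_0)\lesssim\lambda^{m+(d+2)\epsilon},\qquad t_0=\lambda^{2\epsilon-1},
\end{equation}
is overwhelming.

Now choose $l$ so that $r=2^{-l}$ is comparable to $\lambda^{\epsilon-1}$, and again condition on $X'=X-Y_l$. We claim that $\E[P\mid X']=O(\lambda^{-\infty})$. Fix $s$. At most $2^d$ of the vectors $\xi_{l,z}$ affect $X$ near $s$. Use as integration variables one of them, $\xi$, and the differences between the others and $\xi$. The translates of $\psi$ sum to $1$. So when the differences are fixed, $DX(s)$ is fixed and $X(s)=x+l^{-2}r\xi$ with $x$ fixed. The $\xi$-integral then has the form
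\[
	\int e_\lambda(x+l^{-2}r\xi)\,G(\xi)\,d\xi,
\]
with $G$ supported in the unit ball and bounded in $C^\infty$. Write $e_\lambda=(-\lambda^{-2}\Delta_g)^Ae_\lambda$ and integrate by parts. This bounds the integral by $C_A(\lambda l^{-2}r)^{-2A}$, which proves the claim.

Changing a single $\xi_{l,z}$ changes $P$ by at most
\[
	c_z=Cr^d\sup_{B(X'(rz),Cr)}|e_\lambda|.
\]
Interior elliptic estimates give $|e_\lambda(x)|^2\lesssim\lambda^n\int_{B(x,1/\lambda)}|e_\lambda|^2$. Hence $c_z^2\lesssim r^{2d}(\lambda t_0)^nw(X(s),t_0)$ whenever $|s-rz|\le r$. Averaging over such $s$ and summing over $z$, we get
\[
	\sum_zc_z^2\lesssim r^d\lambda^{2n\epsilon}H(t_0).
\]
By the bounded differences inequality \cite{McD}, the conditional probability that $|P-\E[P\mid X']|>u(\sum c_z^2)^{1/2}$ is at most $4e^{-u^2}$. Take $u=\lambda^\epsilon$ and use \eqref{H bound}. We find that $|P|\lesssim\lambda^{(m-d)/2+(n+d+2)\epsilon}$ is overwhelming. Since $(m-d)/2=(n-1)/2-d$, this proves the proposition.
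\end{proof}

Consider the Borel set of $X$ with the following property: for all integers $T\ge1$ and $1/\epsilon\ge3$, the bound of Proposition \ref{rough prop} holds for all large $j$ and all $\kappa\in T^{-1}\Z^n$ with $|\kappa|\le\lambda_j^\epsilon$. By \eqref{weyl} and the Borel--Cantelli lemma, $X_0+Y$ lies in this set almost surely. So the set is prevalent. For $X$ in it, extend $h$ from a neighborhood of $\Sigma_X$ to a smooth function of period $2\pi T$, and expand in a Fourier series. The terms with $|\kappa|>\lambda_j^\epsilon$ are negligible, and the first assertion of Theorem \ref{rough} follows.

For the second, let $d=n-1$ and $h=1$. Suppose that the integrals are $O(\lambda_j^{-(n-1)/2-\eta})$ with $0<\eta<1$. By \eqref{weyl}, $d\sigma$ belongs to the Sobolev space $H^{-s}(M)$ with $s=(1-\eta)/2$. Take a smooth cutoff to the $t$-neighborhood of $\Sigma_X$, equal to $1$ on $\Sigma_X$, with gradient $O(1/t)$. Its $L^2$ norm is $O(t^{1/2})$ and its $H^1$ norm is $O(t^{-1/2})$, so it tends to $0$ in $H^s$ as $t\to0$. Then $\Sigma_X$ has zero area, a contradiction.

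\section{Appendix: Power sum tool}

We keep the notation $N$, $K$ and $\pp$ of Section 2.

\begin{prop}\label{tool}
Let $(q,k)$ be admissible. Let $f\in L^2(\R^q)$ be supported in the unit ball, and put $F(\xx)=\prod_{i=1}^K|f(x_i)|$. For $\tau>0$ and $0<\epsilon<1$,
\[
	\iint_{|\pp(\xx)-\pp(\xx')|\le\tau}F(\xx)F(\xx')\,d\xx\,d\xx'\le C_\epsilon\,\tau^{N-\epsilon}\|f\|_{L^2}^{2K}.
\]
\end{prop}

\begin{proof}
First let $q=1$. Majorize the indicator function by a Gaussian and apply Fourier inversion. This bounds the left side by
\[
	C\tau^N\int_{\R^k}\Big|\int e^{i(w_1x+\dots+w_kx^k)}|f(x)|\,dx\Big|^{k(k+1)}dw.
\]
The $L^2$ case of Drury's theorem \cite{Dr} states that the last integral is $O(\|f\|_{L^2}^{k(k+1)})$.

In the other cases, we show that the push-forward of Lebesgue measure under the proper map $\pp$ has a density $\varrho\in L^p_{\mathrm{loc}}(\R^N)$ for every $p<\infty$. By H\"older's inequality, the preimage of a $\tau$-ball then meets the support of $F$ in a set of measure $O(\tau^{N-\epsilon})$. The proposition follows by Schur's test.

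\emph{Reduction to spanning configurations.} The vector $\pp(\xx)$ determines the mean $\bar x$ and the matrix $C=\sum_i(x_i-\bar x)(x_i-\bar x)^t$. This matrix is positive definite exactly when the $x_i$ affinely span $\R^q$, which is the case for almost every $\xx$. Let $\mathcal Y\subset\R^N$ be the open set where $C>0$.

Consider the group of maps $x\mapsto Ax+c$, with $A$ lower triangular with positive diagonal. It acts affinely on $\R^N$ so that $\pp$ is equivariant. The linear part of this action is block triangular, and its diagonal blocks are the symmetric powers of $A$. Its Jacobian is therefore $(\det A)^K$, the same as on $(\R^q)^K$. Consequently the density $\varrho$, once known to exist on $\mathcal Y$, is invariant.

The group acts simply transitively on the pairs $(\bar x,C)$. If $k=2$, it follows that $\varrho$ is constant on $\mathcal Y$. If $(q,k)=(2,3)$, it follows that $\varrho=\varrho_0(t)$. Here $t\in\R^4$ lists the cubic power sums after normalizing to $\bar x=0$ and $C=I$, and $\varrho_0$ has bounded support. In these variables, Lebesgue measure on $\mathcal Y$ is a constant times $(\det C)^3\,d\bar x\,dC\,dt$.

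In both cases it thus suffices to prove that $\varrho\in L^p_{\mathrm{loc}}(\mathcal Y)$. Since $\pp$ is proper, we need only find, for each spanning configuration $\xx$, a neighborhood whose push-forward has a density in every $L^p$.

\emph{Local analysis.} The annihilator of the range of $d\pp(\xx)$ is the space $\mathcal Z$ of polynomials of degree at most $k$, without constant term, for which every $x_i$ is a critical point. If $\mathcal Z=0$, then $\pp$ is a submersion at $\xx$ and the local density is bounded. This always happens when $k=2$, because an affine map which vanishes on a spanning set is zero.

It remains to treat $(q,k)=(2,3)$ and $K=10$, with $z=\dim\mathcal Z\ge1$. We claim that for each nonzero $P\in\mathcal Z$,
\begin{equation}\label{rank}
	H_P(v)=\sum_{i=1}^{10}\nabla^2P(x_i)[v_i,v_i]\quad\text{has rank at least $2z$ on }\ker d\pp(\xx).
\end{equation}

Assume this for now. Choose linear coordinates $\pp=(\pp',\pp'')$ in which the $z$ entries of $\pp''$ correspond to a basis of $\mathcal Z$. Then $\pp'$ is a submersion at $\xx$, so there are local coordinates $(u,v)$ with $u=\pp'$. Since $d\pp''(\xx)=0$, the $v$-Hessian of $w\cdot\pp''$ at $\xx$ is one of the forms in \eqref{rank}. Near each direction $w/|w|$ we can therefore apply stationary phase in $2z$ variables. For $\chi$ of small support this gives
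\[
	\int e^{iw\cdot\pp''(u,v)}\chi(u,v)\,dv=O\big((1+|w|)^{-z}\big),\qquad w\in\R^z,
\]
uniformly in $u$. By the Hausdorff--Young inequality, the push-forward of $\chi\,du\,dv$ has a density in every $L^p$ with $p<\infty$, as required.

\emph{Proof of \eqref{rank}.} We start with two observations. First, $z\le3$. Indeed, let $\ell_1,\ell_2,\ell_3$ be the barycentric coordinates of three noncollinear points of $\xx$. Combinations of the six cubics $\ell_i^2\ell_j$, $i\ne j$, have arbitrary gradients at these points. So these points impose six independent conditions on a space of dimension nine.

Second, $\nabla^2P(x_i)\ne0$ for every $i$. Otherwise $P-P(x_i)$ would be a nonzero binary cubic form in $x-x_i$. Such a form has at most one repeated linear factor, so its critical points lie on a line. This contradicts the spanning property.

Suppose that $\xx$ contains at most four distinct points. Consider the vectors $v$ whose entries sum to zero over each cluster of equal points. They lie in $\ker d\pp(\xx)$. On this subspace, a cluster of size $c$ contributes at least $c-1$ to the rank of $H_P$. So the rank is at least $10-4=6\ge2z$.

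Suppose next that there are at least five distinct points. We show that the two partial derivatives of $P$ are linearly dependent. If they are not, B\'ezout's theorem gives them a common linear factor. In suitable affine coordinates $(a,b)$ we then have $P=\text{const}+b^2\ell(a,b)$, with $\ell$ affine. Some $x_i$ has $b\ne0$, and $\partial_aP=b^2\partial_a\ell$ vanishes there. So $\partial_aP\equiv0$, a contradiction.

Thus, in suitable coordinates, $P$ is a function of $b$ alone. Its critical set is not a single line, so it consists of two parallel lines. One of these contains three distinct points of $\xx$, and hence the pair of lines is determined by $\xx$. This determines $P$ up to a scalar, so $z=1$.

One of the two lines, say $b=b_0$, contains at least five of the ten points $x_i=(a_i,b_i)$, counted with repetition. Take $v_i=(0,t_i)$ for these indices and $v_i=0$ for the others. Then $v\in\ker d\pp(\xx)$ whenever
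\[
	\sum t_i=\sum t_ia_i=\sum t_ia_i^2=0.
\]
These conditions define a space of dimension at least $2$. On it, $H_P(v)=P''(b_0)\sum t_i^2$ is definite. This proves \eqref{rank}.
\end{proof}

\begin{thebibliography}{KWX}

\bibitem[AL]{AL} M. Ancona and T. Letendre, \emph{Multijet bundles and application to the finiteness of moments for zeros of Gaussian fields}, arXiv preprint (2023).

\bibitem[BL]{BL} J.-G. Bak and S. Lee, \emph{Estimates for an oscillatory integral operator related to restriction to space curves}, Proc. Amer. Math. Soc. 132 (2004).

\bibitem[BG]{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).

\bibitem[CG1]{CG1} Y. Canzani and J. Galkowski, \emph{On the growth of eigenfunction averages: microlocalization and geometry}, Duke Math. J. 168 (2019).

\bibitem[CG2]{CG2} Y. Canzani and J. Galkowski, \emph{Improvements for eigenfunction averages: an application of geodesic beams}, J. Differential Geom. 124 (2023).

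\bibitem[CGT]{CGT} Y. Canzani, J. Galkowski and J. Toth, \emph{Averages of eigenfunctions over hypersurfaces}, Comm. Math. Phys. 360 (2018).

\bibitem[Dr]{Dr} S. W. Drury, \emph{Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier 35 (1985).

\bibitem[ET]{ET} S. Eswarathasan and J. Toth, \emph{Averaged pointwise bounds for deformations of Schr\"odinger eigenfunctions}, arXiv:1112.6213.

\bibitem[GS]{GS} L. Gass and M. Stecconi, \emph{The number of critical points of a Gaussian field: finiteness of moments}, Probab. Theory Related Fields (2024).

\bibitem[Han]{Han} X. Han, \emph{Spherical harmonics with maximal $L^p$ $(2<p\le6)$ norm growth}, J. Geom. Anal. 26 (2016).

\bibitem[Hou]{Hou} J. Hou, \emph{Bounds for the periods of eigenfunctions on arithmetic hyperbolic 3-manifolds over surfaces}, arXiv:2304.04863.

\bibitem[HS]{HS} S. Huang and C. D. Sogge, \emph{Concerning $L^p$ resolvent estimates for simply connected manifolds of constant curvature}, arXiv:1406.1940.

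\bibitem[HSY]{HSY} B. Hunt, T. Sauer and J. Yorke, \emph{Prevalence: a translation-invariant ``almost every'' on infinite-dimensional spaces}, Bull. Amer. Math. Soc. 27 (1992).

\bibitem[IV]{IV} M. Ingremeau and M. Vogel, \emph{Improved $L^\infty$ bounds for eigenfunctions under random perturbations in negative curvature}, arXiv:2403.13739.

\bibitem[KWX]{KWX} V. Kaloshin, E. L. Wyman and Y. Xi, \emph{Kuznecov remainders and generic metrics}, arXiv:2507.06887.

\bibitem[Ke]{Ke} P. Kergin, \emph{A natural interpolation of $C^K$ functions}, J. Approx. Theory 29 (1980).

\bibitem[KT]{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\epsilon$-entropy and $\epsilon$-capacity of sets in function spaces}, Uspekhi Mat. Nauk 14 (1959).

\bibitem[McD]{McD} C. McDiarmid, \emph{On the method of bounded differences}, Surveys in Combinatorics, Cambridge Univ. Press, 1989.

\bibitem[Mi]{Mi} C. A. Micchelli, \emph{A constructive approach to Kergin interpolation in $\R^k$}, Rocky Mountain J. Math. 10 (1980).

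\bibitem[Ob]{Ob} D. M. Oberlin, \emph{A restriction theorem for a $k$-surface in $\R^n$}, Canad. Math. Bull. 48 (2005).

\bibitem[Rez]{Rez} A. Reznikov, \emph{A uniform bound for geodesic periods of eigenfunctions on hyperbolic surfaces}, Forum Math. 27 (2015).

\bibitem[So1]{So1} C. D. Sogge, \emph{Fourier integrals in classical analysis}, Cambridge Univ. Press, 1993.

\bibitem[So2]{So2} C. D. Sogge, \emph{Localized $L^p$-estimates of eigenfunctions: a note on an article of Hezari and Rivi\`ere}, arXiv:1503.07238.

\bibitem[SXZ]{SXZ} C. D. Sogge, Y. Xi and C. Zhang, \emph{Geodesic period integrals of eigenfunctions on Riemannian surfaces and the Gauss--Bonnet theorem}, arXiv:1604.03189.

\bibitem[SZ]{SZ} C. D. Sogge and S. Zelditch, \emph{Riemannian manifolds with maximal eigenfunction growth}, Duke Math. J. 114 (2002).

\bibitem[Sz]{Sz} G. Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc., 1975.

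\bibitem[U]{U} K. Uhlenbeck, \emph{Generic properties of eigenfunctions}, Amer. J. Math. 98 (1976).

\bibitem[W1]{W1} E. L. Wyman, \emph{Looping directions and integrals of eigenfunctions over submanifolds}, J. Geom. Anal. 29 (2019).

\bibitem[W2]{W2} E. L. Wyman, \emph{Period integrals in nonpositively curved manifolds}, arXiv:1806.01424.

\bibitem[Z]{Z} S. Zelditch, \emph{Kuznecov sum formulae and Szeg\H{o} limit formulae on manifolds}, Comm. Partial Differential Equations 17 (1992).

\end{thebibliography}

\end{document}
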